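\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Curl}{\nabla\times}
\newcommand{\Div}{\nabla\cdot}
\newcommand{\eps}{\boldsymbol{\varepsilon}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Vh}{\mathbf{V}_h}
\newcommand{\Hn}{\mathbf{H}^1_n}
\newcommand{\Hcurl}{\mathbf{H}(\operatorname{curl})}
\newcommand{\Hzdiv}{\mathbf{H}_0(\operatorname{div})}
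\newcommand{\Hzdivz}{\mathbf{H}_0(\operatorname{div}_0)}
\newcommand{\hT}{h_{\mathcal{T}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{H(curl)-based approximation of incompressible flow\\ with slip boundary conditions on non-convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a polyhedron with a re-entrant edge, edge element discretizations of the Stokes
equations with slip boundary conditions converge, for generic loads, to a non-physical
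velocity. We prove that this failure is removed by penalizing the residual of the
divergence constraint on a fixed number of element layers around such edges. The key
result is a discrete Gaffney inequality in the broken $\bH^1$ norm. It holds on every
Lipschitz polyhedron in two and three dimensions and for every polynomial degree, Whitney
forms included. We deduce quasi-optimal error estimates under minimal regularity, optimal
rates on graded meshes, and convergence to Leray--Hopf solutions of the Navier--Stokes
equations. Finally, we prove convergence on straight-sided meshes of piecewise smooth
domains, with the curvature computed from the boundary mesh. The method is thus also free
of Babu\v{s}ka's paradox.
\end{abstract}

\section{Introduction}

The approximation of an incompressible velocity field by edge elements goes back to
Girault \cite{Girault}. It now underlies dual-field schemes \cite{Dual},
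helicity-preserving methods for magnetohydrodynamics \cite{HLX}, and pressure-robust
polytopal methods \cite{BDDD,DDQ}. These schemes write the viscous term as
$\Curl\Curl\bu$ and impose incompressibility by orthogonality to discrete gradients. Boon,
Hiptmair, Tonnon and Zampa \cite{BHTZ} incorporated Navier slip conditions through a Robin
term containing the Weingarten map. No-slip conditions are treated in \cite{BTZ}.

The theory of \cite{BHTZ} recovers the Stokes solution on convex polyhedra, and on smooth
domains with exactly fitted meshes. It leaves two basic problems open. The first concerns
re-entrant edges, which occur in any flow over a step or around a polyhedral obstacle.
There the scheme approximates a Maxwell problem whose solution is not in $\bH^1$.
Experiments in \cite{BHTZ} suggest that a jump penalty on all interior facets restores
convergence, except at lowest order, where it fails. No analysis is given. The second
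problem concerns straight-sided meshes of curved domains, on which standard methods may
converge to a wrong limit (Babu\v{s}ka's paradox). It is observed in \cite{BHTZ}, again
without proof, that a discrete Weingarten map avoids this.

We give a convergent method for both situations. It keeps the spaces, the divergence
constraint and the curl--curl form, and adds a penalty $s_h$ \emph{only on a fixed number
of element layers around the re-entrant edges}. Our main result,
Theorem~\ref{thm:gaffney}, states that
\begin{equation}\label{eq:intro}
 \norm{\bv_h}_{1,h}^2\le C\bigl(\norm{\Curl\bv_h}^2+s_h(\bv_h,\bv_h)\bigr)
\end{equation}
for all discretely divergence-free N\'ed\'elec fields, where $\norm{\cdot}_{1,h}$ is the
broken $\bH^1$ norm on the whole domain. A penalty on a region that shrinks to the edges
therefore excludes all Maxwell singularities, including those at vertices. Because this
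region is small, the method remains consistent at lowest order, and it attains the full
order of the finite element space on graded meshes. Neither the method nor the proof of
\eqref{eq:intro} uses singular functions or singular exponents.

The known Gaffney and Sobolev inequalities for discrete de Rham complexes \cite{HHX,DDHP}
inherit the fractional regularity of the Maxwell problem. They do not reach $\bL^6$ in the
presence of re-entrant edges, and the convergence theorem for the Navier--Stokes equations
in \cite{DDHP} concerns the curl--curl problem. Jump penalties on all interior facets are
analyzed in \cite{BGPZ}, for second-kind elements and no-slip walls. In two dimensions,
the spurious limit is a form of Sapondzhyan's paradox for hinged plates \cite{NS}, which
can be corrected with explicit singular functions \cite{LYZ}. It also mirrors the failure
of nodal elements for Maxwell's equations, where the remedy is to \emph{weaken} the
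divergence term near the edges \cite{CD02}. For other treatments of Babu\v{s}ka's paradox,
see \cite{Ver87,KOZ} for slip conditions and \cite{BT,TWZ} for plates.

\textbf{Outline.} Section~\ref{sec:cont} fixes the continuous setting and shows that a
modification is necessary. Section~\ref{sec:method} defines the method. In
Section~\ref{sec:analysis} we prove \eqref{eq:intro} and the error estimates for velocity
and pressure. Section~\ref{sec:ns} treats the Navier--Stokes equations, and
Section~\ref{sec:curved} treats curved domains.

\section{The Stokes problem with slip boundary conditions on polyhedra}\label{sec:cont}

Until Section~\ref{sec:curved}, $\Omega\subset\R^d$, $d=2,3$, is a bounded connected
Lipschitz polyhedron of arbitrary topology, with boundary $\Gamma$ and outward normal
$\bn$. Given $\bff\in\bL^2(\Omega)$, we consider
\begin{equation}\label{eq:stokes}
 -2\Div\eps(\bu)+\nabla p=\bff,\quad \Div\bu=0\ \text{ in }\Omega,\qquad
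 \bu\cdot\bn=0,\quad[\eps(\bu)\bn]_{\mathrm{tan}}=0\ \text{ on }\Gamma,
\end{equation}
where $\eps(\bu)$ is the symmetric gradient. For $d=2$, curls and cross products are
understood through the embedding $\R^2\subset\R^3$.

\subsection{Functional setting}

We write $(\cdot,\cdot)$ and $\norm{\cdot}$ for the $L^2(\Omega)$ product and norm, and
indicate other sets by a subscript. The space $\Hzdiv$ consists of the fields in
$\bH(\operatorname{div})$ with zero normal trace, and $\Hzdivz$ is its divergence-free
subspace. We set
\[
 \Hn\coloneqq\bH^1(\Omega)\cap\Hzdiv,\qquad \W\coloneqq\bH^1(\Omega)\cap\Hzdivz,\qquad
 \X\coloneqq\Hcurl\cap\Hzdivz .
\]
We need three classical facts.

\begin{theorem}\label{thm:known}
\begin{enumerate}
\item[(i)] $(\nabla\bx,\nabla\by)=(\Curl\bx,\Curl\by)+(\Div\bx,\Div\by)$ for all
 $\bx,\by\in\Hn$.
\item[(ii)] On a bounded domain that is convex or of class $\mathcal C^{1,1}$, one has
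 $\Hcurl\cap\Hzdiv\subset\bH^1$.
\item[(iii)] Every $q\in L^2_0(\Omega)$ is the divergence of some $\bb\in\bH^1_0(\Omega)$
 with $\norm{\bb}_{\bH^1}\le C\norm{q}$.
\end{enumerate}
\end{theorem}
\begin{proof}
See \cite[Thm.~2.3]{CD99} for (i), \cite[Thms.~2.9, 2.17]{ABDG} and \cite[Ch.~I]{GR} for
(ii), and \cite[Ch.~I]{GR} for (iii).
\end{proof}

Since $\Hn$ contains no nonzero constant, (i) and Poincar\'e's inequality give
\begin{equation}\label{eq:contgaffney}
 \norm{\by}_{\bH^1}\le C(\norm{\Curl\by}+\norm{\Div\by})\qquad\forall\by\in\Hn .
\end{equation}
Moreover, $2|\eps(\by)|^2=2|\nabla\by|^2-|\Curl\by|^2$, so that
$2(\eps(\bu),\eps(\by))=(\Curl\bu,\Curl\by)$ for $\bu\in\W$ and $\by\in\Hn$. Hence
\eqref{eq:stokes} has a unique weak solution $(\bu,p)\in\W\times L^2_0(\Omega)$,
characterized by
\begin{equation}\label{eq:weak}
 (\Curl\bu,\Curl\by)-(p,\Div\by)=(\bff,\by)\qquad\forall\by\in\Hn .
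\end{equation}

Let $\Sigma\subset\Gamma$ be a union of corners and closed edges that contains every point
at which $\Omega$ is not locally convex. The smallest choice consists of the re-entrant
corners if $d=2$, and of the closed re-entrant edges if $d=3$. We put
$\rho\coloneqq\dist(\cdot,\Sigma)$, with $\rho=\infty$ if $\Sigma=\emptyset$.

\begin{lemma}\label{lem:away}
If $\bw\in\Hcurl\cap\Hzdiv$ vanishes near $\Sigma$, then $\bw\in\Hn$.
\end{lemma}
\begin{proof}
Cover the support of $\bw$ by finitely many balls whose intersections with $\Omega$ are
convex. Then apply Theorem~\ref{thm:known}(ii) with a smooth partition of unity.
\end{proof}

\subsection{Failure of the H(curl)-based formulation}

On a polyhedron, the formulation of \cite{BHTZ} seeks $\bu^\star\in\X$ with
\begin{equation}\label{eq:maxwell}
 (\Curl\bu^\star,\Curl\bv)=(\bff,\bv)\qquad\forall\bv\in\X .
\end{equation}
If the first Betti number of $\Omega$ is positive, this problem has a kernel that
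\eqref{eq:stokes} does not have. Otherwise it is well-posed, and its edge element
approximations converge to $\bu^\star$; see \cite{Hip,AFW}. The following consequence of
the theory of Maxwell singularities \cite{CD99} shows that $\bu^\star$ is then
generically wrong.

\begin{lemma}\label{lem:spurious}
Assume that the first Betti number of $\Omega$ vanishes and that $\Omega$ has a re-entrant
corner ($d=2$) or edge ($d=3$). Then the loads for which $\bu^\star=\bu$ form a proper
closed subspace of $\bL^2(\Omega)$.
\end{lemma}
\begin{proof}
Use polar coordinates $(t,\theta)$ around the corner or edge, of opening $\theta_0>\pi$.
Let $s=\zeta\,t^{\pi/\theta_0}\cos(\pi\theta/\theta_0)$, where $\zeta$ is a smooth cutoff
around the corner, or around an interior point of the edge, that is independent of
$\theta$ and, for small $t$, of $t$. Then $\partial_ns=0$, $\Delta s\in L^2_0(\Omega)$ and
$s\notin H^2(\Omega)$. If $\bb\in\bH^1_0(\Omega)$ satisfies $\Div\bb=\Delta s$, then
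$\nabla s-\bb\in\X\setminus\W$. By \eqref{eq:contgaffney}, $\W$ is closed in $\X$. Its
orthogonal complement $\W^\perp$ for the product $(\Curl\cdot,\Curl\cdot)$ is therefore
nontrivial. Since $\bu$ is the orthogonal projection of $\bu^\star$ onto $\W$, we have
$\bu^\star=\bu$ if and only if $(\bff,\bw)=0$ for all $\bw\in\W^\perp$.
\end{proof}

\section{A locally stabilized discretization}\label{sec:method}

Let $\mathcal T_h$ be a conforming, shape-regular simplicial mesh of $\Omega$. We denote
by $h_K$ the diameter of the closed element $K$, by $\hT$ the function equal to $h_K$ on
$K$, and by $\omega_K$ the union of the elements touching $K$. Fix $r\ge1$. Let
$\Vh\subset\Hcurl$ be the first-kind N\'ed\'elec space $\mathcal P_r^-\Lambda^1$, with
canonical interpolant $I_h$ \cite{AFW}. Let $Q_h$ be the Lagrange space of degree $r$, and
$Q_h^0\coloneqq Q_h\cap L^2_0(\Omega)$. The discretely divergence-free fields are
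\[
 \X_h\coloneqq\{\bv\in\Vh\mid(\bv,\nabla q)=0\ \ \forall q\in Q_h\}.
\]
On an interior facet, $\jump{\bv\cdot\bn}$ is the jump of the normal component. On a
boundary facet it is $\bv\cdot\bn$. For $\bv\in\Vh$ and a union of elements $U$, set
\[
 \eta(\bv;U)^2\coloneqq\sum_{K\subset U}\Bigl(\norm{\Div\bv}_K^2
   +h_K^{-1}\norm{\jump{\bv\cdot\bn}}_{\partial K}^2\Bigr),\qquad
 \eta(\bv)\coloneqq\eta(\bv;\overline\Omega),
\]
and define the broken $\bH^1$ norm by
$\norm{\bv}_{1,h}^2\coloneqq\norm{\bv}^2+\sum_K\norm{\nabla\bv}_K^2+\eta(\bv)^2$.

Given a union of elements $S_h$, the \emph{stabilized region}, let
\begin{align*}
 s_h(\bw,\bv)&\coloneqq\sum_{K\subset S_h}\Bigl((\Div\bw,\Div\bv)_K
   +h_K^{-1}(\jump{\bw\cdot\bn},\jump{\bv\cdot\bn})_{\partial K}\Bigr),\\
 a_h(\bw,\bv)&\coloneqq(\Curl\bw,\Curl\bv)+s_h(\bw,\bv).
\end{align*}
Any fixed positive multiple of $s_h$ would serve equally well. The method reads: find
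$(\bu_h,p_h)\in\Vh\times Q_h^0$ such that
\begin{equation}\label{eq:method}
 a_h(\bu_h,\bv)+(\bv,\nabla p_h)=(\bff,\bv),\qquad(\bu_h,\nabla q)=0
 \qquad\forall(\bv,q)\in\Vh\times Q_h^0 .
\end{equation}

The region $S_h$ is described by two numbers $\Lambda\ge1$, $L\ge16$ and a function
$\ell:\overline\Omega\to(0,\infty)$. We assume:
\begin{enumerate}
\item[(S1)] $\hT\le\ell$, and $\ell$ is Lipschitz with constant at most $1/L$.
\item[(S2)] On every element $K\not\subset S_h$, we have $\ell\le\Lambda h_K$ and
 $\rho\ge L\ell$.
\end{enumerate}
For any mesh, $\ell(x)=\max_K\{h_K-\dist(x,K)/L\}$ satisfies (S1). Condition (S2) then
asks us to stabilize near $\Sigma$ and wherever the mesh size varies abruptly. The error
analysis, but not the stability analysis, also uses
\begin{enumerate}
\item[(S3)] $\ell\le\Lambda_1\hT$ in $\Omega$, for some $\Lambda_1$ that may depend on $L$.
\end{enumerate}

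\begin{remark}[Quasi-uniform and graded meshes]\label{rem:graded}
Let $\Sigma\ne\emptyset$, $0<\mu\le1$, $0<h<1$ and $\delta\coloneqq h^{1/\mu}$. Suppose
that
\begin{equation}\label{eq:graded}
 c_0^{-1}h(\rho+\delta)^{1-\mu}\le\hT\le h(\rho+\delta)^{1-\mu}.
\end{equation}
The case $\mu=1$ is that of quasi-uniform meshes. Take
\[
 \ell\coloneqq h\bigl(\rho+(Lh)^{1/\mu}\bigr)^{1-\mu},\qquad
 S_h\coloneqq\bigcup\{K\mid\dist(K,\Sigma)<(2Lh)^{1/\mu}\}.
\]
Then (S1) holds, and (S3) holds with $\Lambda_1=c_0L^{(1-\mu)/\mu}$. On the elements
outside $S_h$ we have $\ell\le\frac32h\rho^{1-\mu}$ and $Lh\le\frac12\rho^\mu$. Thus (S2)
holds with $\Lambda=2c_0$, which is independent of $L$. The region $S_h$ consists of
$O(L/\mu)$ layers of elements, regardless of $h$.
\end{remark}

\section{A priori analysis of the discrete problem}\label{sec:analysis}

We write $a\lesssim b$ if $a\le Cb$, where $C$ depends only on $\Omega$, $r$, $\Lambda$
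and the shape regularity. It is essential that $C$ does not depend on $L$.

\subsection{Local estimates}

For $\psi\in H^1(\Omega)$, set
\[
 e_K(\psi)\coloneqq\min_{q\in\mathcal P_r}\norm{\nabla(\psi-q)}_K,\qquad
 D(\psi)^2\coloneqq\sum_Kh_K^2e_K(\psi)^2\le\norm{\hT\nabla\psi}^2 .
\]
The next lemma adapts standard tools: nodal averaging \cite{KP}, the equivalence of local
and global best approximation \cite{Veeser}, and bubble functions \cite{Ver13}.

\begin{lemma}\label{lem:tools}
\begin{enumerate}
\item[(a)] There is a linear map $\A:\Vh\to\Hn$, with piecewise polynomial values, such
 that
 \[
  h_K^{-1}\norm{\bv-\A\bv}_K+\norm{\nabla(\bv-\A\bv)}_K\lesssim\eta(\bv;\omega_K).
 \]
\item[(b)] There is a linear map $\J:H^1(\Omega)\to Q_h$ such that
 \begin{equation}\label{eq:J}
  h_K^{-2}\norm{\psi-\J\psi}_K^2+\norm{\nabla(\psi-\J\psi)}_K^2
  \lesssim\sum_{T\subset\omega_K}e_T(\psi)^2 .
 \end{equation}
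 Moreover, $|(\bv,\nabla\psi)|\lesssim\eta(\bv)D(\psi)$ for all $\bv\in\X_h$ and
 $\psi\in H^1(\Omega)$.
\item[(c)] For all $\bv\in\Vh$ and $\bw\in\Hzdiv$,
 \[
  \eta(\bv;K)\lesssim h_K^{-1}\norm{\bv-\bw}_{\omega_K}+\norm{\Div\bw}_{\omega_K}.
 \]
\end{enumerate}
\end{lemma}
\begin{proof}
For a piecewise polynomial $g$ of degree $r$, let $\A_0g\in Q_h$ be obtained by averaging
the values of $g$ at each Lagrange node. Comparing these values across facets gives
\begin{equation}\label{eq:avg}
 h_K^{-2}\norm{g-\A_0g}_K^2+\norm{\nabla(g-\A_0g)}_K^2
 \lesssim\sum_Fh_K^{-1}\norm{\jump{g}}_F^2 ,
\end{equation}
where $F$ runs over the interior facets touching $K$.

(a) Apply $\A_0$ componentwise, noting that $\bv$ has no tangential jumps. At each
boundary node $a$, replace the averaged value $\bv_a$ by its orthogonal projection onto the
vectors that are tangent to all boundary facets $F\ni a$. The resulting field lies in
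$\Hn$. As $\Gamma$ has finitely many normals, the change at $a$ is
$\lesssim\max_{F\ni a}|\bv_a\cdot\bn_F|$. This is bounded by the normal traces and the
jumps of $\bv$ at $a$, and scaling gives the claim.

(b) Let $g|_K$ be the minimizer in $e_K(\psi)$ that has the same mean on $K$ as $\psi$,
and set $\J\psi\coloneqq\A_0g$. Since $\jump{g}=\jump{g-\psi}$, estimate \eqref{eq:J}
follows from \eqref{eq:avg} and the local Poincar\'e and trace inequalities. If
$\bv\in\X_h$, then $(\bv,\nabla\psi)=(\bv,\nabla\xi)$ with $\xi=\psi-\J\psi$. Elementwise
integration by parts gives
$|(\bv,\nabla\xi)|\lesssim\sum_K\eta(\bv;K)(\norm{\xi}_K+h_K\norm{\nabla\xi}_K)$, and we
conclude by \eqref{eq:J}.

(c) For every $\psi\in H^1(\Omega)$,
\[
 -\sum_K(\Div\bv,\psi)_K+\sum_F(\jump{\bv\cdot\bn},\psi)_F
 =(\bv-\bw,\nabla\psi)-(\Div\bw,\psi),
\]
where the second sum is over all facets. First take for $\psi$ an element bubble times
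$\Div\bv$. Then take a facet bubble times $\jump{\bv\cdot\bn}$, extended constantly in the
normal direction. Inverse inequalities yield the claim.
\end{proof}

Part (a), an inverse inequality and the embedding $\bH^1\subset\bL^6$ imply
\begin{equation}\label{eq:L6}
 \norm{\A\bv}_{\bH^1}+\norm{\bv}_{\bL^6}\lesssim\norm{\bv}_{1,h}\qquad\forall\bv\in\Vh .
\end{equation}

\subsection{Stability}

The usual lifting from $\X_h$ to $\X$ subtracts a gradient determined by a Neumann
problem. It is nonlocal, and it produces fields that are singular at $\Sigma$. We use
instead a \emph{screened} Neumann problem. Its screening length $\sqrt L\,\ell$ is large
compared with the mesh size and small compared with the width $L\ell$ of the stabilized
region. Near $\Sigma$, we replace the lifted field by $\A\bv$. Step~3 of the proof is a
weighted energy argument in the spirit of Nitsche and Schatz \cite{NSch}.

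\begin{theorem}[Discrete Gaffney inequality]\label{thm:gaffney}
There is a number $L_0$, depending only on $\Omega$, $r$, $\Lambda$ and the shape
regularity, with the following property. If (S1) and (S2) hold with $L\ge L_0$, then
\[
 \norm{\bv}_{1,h}^2\lesssim a_h(\bv,\bv)\qquad\forall\bv\in\X_h .
\]
In particular, \eqref{eq:method} has a unique solution.
\end{theorem}
\begin{proof}
Fix $\bv\in\X_h$ and abbreviate
\[
 \eta\coloneqq\eta(\bv),\qquad N\coloneqq\norm{\Curl\bv}+\eta(\bv;S_h),\qquad
 \bz\coloneqq\A\bv .
\]
The main task is to show that $\eta\lesssim N$. By (S1), the values of $\ell$ at two
points of one element differ at most by the factor $1+1/L$.

\emph{Step 1: the screened lifting.} Let $\varphi\in H^1(\Omega)$ solve
\begin{equation}\label{eq:screened}
 (\nabla\varphi,\nabla\psi)+L^{-1}(\ell^{-2}\varphi,\psi)=(\bv,\nabla\psi)
 \qquad\forall\psi\in H^1(\Omega),
\end{equation}
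and put $E^2\coloneqq\norm{\ell^{-1}\nabla\varphi}^2+L^{-1}\norm{\ell^{-2}\varphi}^2$. We
test with $\psi=\ell^{-2}\varphi$. Since $|\nabla\ell|\le1/L$, the left-hand side is at
least
\[
 E^2-2L^{-1}\norm{\ell^{-1}\nabla\varphi}\,\norm{\ell^{-2}\varphi}\ge(1-L^{-1/2})E^2 .
\]
Also, $D(\psi)\le\norm{\ell\nabla\psi}\le2E$. Lemma~\ref{lem:tools}(b) therefore gives
$E\lesssim\eta$. The field $\bw\coloneqq\bv-\nabla\varphi$ has the same curl as $\bv$. By
\eqref{eq:screened}, it belongs to $\Hzdiv$, with $\Div\bw=-L^{-1}\ell^{-2}\varphi$. Thus
\begin{equation}\label{eq:w}
 \norm{\Div\bw}\le L^{-1/2}E\lesssim L^{-1/2}\eta,\qquad
 \norm{\ell^{-1}(\bw-\bz)}\le\norm{\hT^{-1}(\bv-\bz)}+E\lesssim\eta .
\end{equation}

\emph{Step 2: gluing.} Let $\chi\coloneqq\min\{1,\max\{0,4\rho/(L\ell)-1\}\}$. This
function vanishes near $\Sigma$, equals $1$ where $\rho\ge L\ell/2$, and satisfies
$|\nabla\chi|\le6/(L\ell)$. We claim that
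\begin{equation}\label{eq:chi}
 \chi=1\ \text{ on }\omega_K\qquad\text{whenever }K\not\subset S_h .
\end{equation}
Indeed, let $x$ lie in an element that meets $K$ at $x'$. Then $|x-x'|\le\ell(x')$, so
(S2) gives $\rho(x)\ge(L-1)\ell(x')\ge L\ell(x)/2$.

Consequently, if $\chi\not\equiv1$ on an element $T$, then $\omega_T\subset S_h$. By
Lemma~\ref{lem:tools}(a),
\begin{equation}\label{eq:core}
 \norm{(1-\chi)\hT^{-1}(\bv-\bz)}+\norm{(1-\chi)\Curl\bz}+\norm{(1-\chi)\Div\bz}
 \lesssim N .
\end{equation}
Define $\by\coloneqq\chi\bw+(1-\chi)\bz$. Lemma~\ref{lem:away} shows that $\by\in\Hn$.
Furthermore,
\begin{align*}
 \Curl\by&=\chi\,\Curl\bv+(1-\chi)\Curl\bz+\nabla\chi\times(\bw-\bz),\\
 \Div\by&=\chi\,\Div\bw+(1-\chi)\Div\bz+\nabla\chi\cdot(\bw-\bz).
\end{align*}
Combining \eqref{eq:contgaffney}, \eqref{eq:w} and \eqref{eq:core}, we obtain
\begin{equation}\label{eq:y}
 \norm{\by}_{\bH^1}\lesssim N+L^{-1/2}\eta .
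\end{equation}

\emph{Step 3: an improved bound for $\varphi$ away from $\Sigma$.} Set
$m\coloneqq\chi\ell^{-2}$, so that $|\nabla m|+|\nabla(\chi m)|\lesssim L^{-1}\ell^{-3}$.
Testing \eqref{eq:screened} with $\psi\coloneqq\chi m\varphi$ and using
Lemma~\ref{lem:tools}(b), we find
\begin{equation}\label{eq:weighted}
 \norm{\chi\ell^{-1}\nabla\varphi}^2
 \le(\bv,\nabla\psi)-(\nabla\varphi,\varphi\nabla(\chi m))
 \lesssim\eta\,D(\psi)+L^{-1/2}E^2 .
\end{equation}
To estimate $D(\psi)$, note that the definition of $\by$ gives
$\chi\nabla\varphi=\bv-\by-(1-\chi)(\bv-\bz)$. Let $m_K$ be the value of $m$ at some point
of $K$. On $K$ we then have
\begin{equation}\label{eq:split}
 \nabla\psi=m_K(\bv-\by)-m_K(1-\chi)(\bv-\bz)+(m-m_K)\chi\nabla\varphi
 +\varphi\nabla(\chi m),
\end{equation}
with $0\le m_K\le h_K^{-2}$ and $|m-m_K|\lesssim L^{-1}h_K\ell^{-3}$. The curl-free
elements of the local N\'ed\'elec space are exactly $\nabla\mathcal P_r$, and this space
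contains the constants. Scaling for $\bv$ and Poincar\'e's inequality for $\by$ thus give
\[
 \min_{q\in\mathcal P_r}\norm{\bv-\by-\nabla q}_K
 \lesssim h_K\bigl(\norm{\Curl\bv}_K+\norm{\nabla\by}_K\bigr).
\]
We bound the other three terms in \eqref{eq:split} by their norms and arrive at
\begin{align*}
 h_Ke_K(\psi)\lesssim{}&\norm{\Curl\bv}_K+\norm{\nabla\by}_K
   +h_K^{-1}\norm{(1-\chi)(\bv-\bz)}_K\\
 &+L^{-1}\norm{\ell^{-1}\nabla\varphi}_K+L^{-1}\norm{\ell^{-2}\varphi}_K .
\end{align*}
By \eqref{eq:core}, \eqref{eq:y} and $E\lesssim\eta$, it follows that
$D(\psi)\lesssim N+L^{-1/2}\eta$. Hence \eqref{eq:weighted} becomes
\begin{equation}\label{eq:improved}
 \norm{\chi\ell^{-1}\nabla\varphi}^2\lesssim\eta N+L^{-1/2}\eta^2 .
\end{equation}

\emph{Step 4: absorption.} Let $K\not\subset S_h$. On $\omega_K$ we have $\chi=1$ by
\eqref{eq:chi}, and $\ell\le2\Lambda h_K$ by (S2). Lemma~\ref{lem:tools}(c) gives
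\[
 \eta(\bv;K)\lesssim\norm{\chi\ell^{-1}\nabla\varphi}_{\omega_K}+\norm{\Div\bw}_{\omega_K}.
\]
Summing the squares and using \eqref{eq:w} and \eqref{eq:improved}, we obtain
\[
 \eta^2\le N^2+C_*\bigl(\eta N+L^{-1/2}\eta^2\bigr),
\]
with $C_*$ independent of $L$. For $L\ge L_0\coloneqq\max\{16,4C_*^2\}$, this implies
$\eta\lesssim N$.

Finally, Lemma~\ref{lem:tools}(a) and \eqref{eq:contgaffney}, applied to $\bz$, yield
\[
 \norm{\bv}_{1,h}\lesssim\norm{\bz}_{\bH^1}+\eta
 \lesssim\norm{\Curl\bz}+\norm{\Div\bz}+\eta\lesssim\norm{\Curl\bv}+\eta\lesssim N .
\]
Unique solvability of \eqref{eq:method} follows because $\nabla Q_h\subset\Vh$.
\end{proof}

\begin{remark}[The threshold $L_0$]
As with the penalty parameter in Nitsche's method, the proof gives no numerical value for
$L_0$. Since the constant in Theorem~\ref{thm:gaffney} is independent of $L$, one may also
let $L$ grow slowly, for instance like $|\log h|$. No smallness of $h$ and no topological
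assumption is needed.
\end{remark}

\subsection{A priori error estimates}

From now on, (S1)--(S3) hold with $L\ge L_0$, and constants may also depend on
$\Lambda_1$. For a positive weight $\tau$, let
$\norm{\bv}_\tau^2\coloneqq\norm{\Curl\bv}^2+\norm{\tau^{-1}\bv}^2$. The weight that
measures the cost of the stabilization is
\begin{equation}\label{eq:sigma}
 \sigma\coloneqq\ell+L^{-1}\min\{\dist(\cdot,S_h),\operatorname{diam}\Omega\}.
\end{equation}
It is Lipschitz with constant $2/L$ and satisfies $\hT\le\sigma\lesssim1$. Moreover,
$\sigma\lesssim h_K$ on $\omega_K$ for $K\subset S_h$.

We use the quasi-interpolant $\Pi_h\coloneqq I_h\J:\bH^1(\Omega)\to\Vh$, where $\J$ acts
componentwise. The commuting property of $I_h$ gives $\Curl\Pi_h\by=\Curl\J\by$. Since
$I_h$ reproduces polynomials of degree $r-1$, \eqref{eq:J} implies
\begin{equation}\label{eq:Pi}
\begin{aligned}
 \norm{\by-\Pi_h\by}_K&\lesssim h_K^k|\by|_{\bH^k(\omega_K)},&&1\le k\le r,\\
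 \norm{\Curl(\by-\Pi_h\by)}_K&\lesssim h_K^k|\by|_{\bH^{k+1}(\omega_K)},&&0\le k\le r .
\end{aligned}
\end{equation}
An inverse inequality and Lemma~\ref{lem:tools}(c) also give
$\norm{\Pi_h\by}_{1,h}\lesssim\norm{\by}_{\bH^1}$ for $\by\in\Hn$.

The next lemma may require enlarging $L_0$, by an amount that depends only on $r$ and the
shape regularity.

\begin{lemma}\label{lem:weight}
Let $\tau\ge\hT$ be Lipschitz with constant $2/L$. For every $q\in Q_h$ there is
$\bv\in\Vh$ with $(\bv,\nabla q)\ge\frac12\norm{\tau\nabla q}^2$ and
$\norm{\bv}_\tau\lesssim\norm{\tau\nabla q}$.
\end{lemma}
\begin{proof}
The field $\tau^2\nabla q$ is continuous on each element and has single-valued tangential
components. Hence $\bv\coloneqq I_h(\tau^2\nabla q)\in\Vh$ is well defined. With
$\tau_K\coloneqq\min_K\tau$, we have $|\tau^2-\tau_K^2|\lesssim L^{-1}h_K\tau_K$ on $K$.
The local interpolant is bounded in the maximum norm and reproduces $\nabla q$, so
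\[
 \norm{\bv-\tau_K^2\nabla q}_K\lesssim L^{-1}h_K\tau_K\norm{\nabla q}_K
 \le L^{-1}\tau_K^2\norm{\nabla q}_K .
\]
For large $L$, this gives the lower bound and the bound on $\tau^{-1}\bv$. An inverse
inequality gives $\norm{\Curl\bv}_K\lesssim L^{-1}\tau_K\norm{\nabla q}_K$.
\end{proof}

We apply this with $\tau=\sigma$ to approximate by $\X_h$, and with $\tau=\ell$ to control
the pressure.

\begin{lemma}\label{lem:fortin}
For $\bw\in\Hzdivz$ and $\by_h\in\Vh$, there is $\bx_h\in\X_h$ with
\[
 \norm{\bx_h-\by_h}_\sigma+\eta(\bx_h;S_h)\lesssim\norm{\sigma^{-1}(\bw-\by_h)} .
\]
\end{lemma}
\begin{proof}
For $q\in Q_h$, we have
$(\by_h,\nabla q)=(\by_h-\bw,\nabla q)\le\norm{\sigma^{-1}(\bw-\by_h)}\,\norm{\sigma\nabla q}$.
Lemma~\ref{lem:weight} is an inf-sup condition for the norms $\norm{\cdot}_\sigma$ and
$\norm{\sigma\nabla\cdot}$. It provides $\bc_h\in\Vh$ with
$(\bc_h,\nabla q)=(\by_h,\nabla q)$ for all $q\in Q_h$ and
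$\norm{\bc_h}_\sigma\lesssim\norm{\sigma^{-1}(\bw-\by_h)}$. Take
$\bx_h\coloneqq\by_h-\bc_h$. By Lemma~\ref{lem:tools}(c),
$\eta(\bx_h;S_h)\lesssim\norm{\sigma^{-1}(\bw-\bx_h)}$, which completes the proof.
\end{proof}

\begin{lemma}\label{lem:infsup}
Every $q\in Q_h^0$ satisfies
$\norm{q}\lesssim\sup_{\bv\in\Vh}(\bv,\nabla q)/\norm{\bv}_{1,h}$.
\end{lemma}
\begin{proof}
We follow Verf\"urth's argument \cite{Ver84}. Call the supremum $M$. By (S3),
$\norm{\bv}_{1,h}\lesssim\norm{\hT^{-1}\bv}\lesssim\norm{\bv}_\ell$, so
Lemma~\ref{lem:weight} gives $\norm{\hT\nabla q}\lesssim M$. Choose $\bb$ as in
Theorem~\ref{thm:known}(iii) with $\Div\bb=-q$. Then
\[
 \norm{q}^2=(\Pi_h\bb,\nabla q)+(\bb-\Pi_h\bb,\nabla q)
 \lesssim(M+\norm{\hT\nabla q})\norm{\bb}_{\bH^1}\lesssim M\norm{q}.\qedhere
\]
\end{proof}

The solution of \eqref{eq:weak} need not lie in $\bH^2\times H^1$. We therefore estimate
the consistency error by Gudi's technique \cite{Gudi}. Let
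$\osc(\bff)^2\coloneqq\sum_Kh_K^2\min_{\mathbf g\in\mathcal P_{r-1}^d}\norm{\bff-\mathbf g}_K^2$.

\begin{lemma}\label{lem:consistency}
For $\bx_h\in\Vh$ and $q_h\in Q_h$, define
$G(\bv)\coloneqq(\bff-\nabla q_h,\bv)-(\Curl\bx_h,\Curl\bv)$. Then
\[
 |G(\bv)|\lesssim\bigl(\norm{\Curl(\bu-\bx_h)}+\norm{p-q_h}+\osc(\bff)\bigr)\norm{\bv}_{1,h}
 \qquad\forall\bv\in\Vh .
\]
\end{lemma}
\begin{proof}
Denote the bracket by $B$. By \eqref{eq:weak},
\begin{equation}\label{eq:G}
 G(\by)=(\Curl(\bu-\bx_h),\Curl\by)-(p-q_h,\Div\by)\qquad\forall\by\in\Hn .
\end{equation}
Together with \eqref{eq:L6}, this gives $|G(\A\bv)|\lesssim B\norm{\bv}_{1,h}$. On
$\Vh+\Hn$, elementwise integration by parts yields
\[
 G(\by)=\sum_K(\mathbf R_K,\by)_K+\sum_F(\mathbf R_F,\by)_F,\qquad
 \mathbf R_K=\bff-\nabla q_h-\Curl\Curl\bx_h .
\]
Here $\mathbf R_F$ is the jump of $\bn\times(\Curl\bx_h)$, or its trace if
$F\subset\Gamma$. It is a polynomial field tangent to $F$. We insert two kinds of test
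fields in \eqref{eq:G}: an element bubble times the projection of $\mathbf R_K$ onto
$\mathcal P_{r-1}^d$, and a facet bubble times the normally constant extension of
$\mathbf R_F$. Both lie in $\Hn$, also when $F\subset\Gamma$. Inverse inequalities give
\[
 \sum_Kh_K^2\norm{\mathbf R_K}_K^2+\sum_Fh_F\norm{\mathbf R_F}_F^2\lesssim B^2 .
\]
By Lemma~\ref{lem:tools}(a) and the trace inequality,
$|G(\bv-\A\bv)|\lesssim B\,\eta(\bv)$.
\end{proof}

\begin{theorem}[Quasi-optimality]\label{thm:quasi}
For every $\bff\in\bL^2(\Omega)$, the solutions of \eqref{eq:weak} and \eqref{eq:method}
satisfy
\[
 \norm{\bu-\bu_h}_{\Hcurl}+\eta(\bu_h;S_h)+\norm{p-p_h}\lesssim\mathcal E_h,
\]
where
\[
 \mathcal E_h\coloneqq\min_{\by_h\in\Vh}\norm{\bu-\by_h}_\sigma
 +\min_{q_h\in Q_h}\norm{p-q_h}+\osc(\bff).
\]
\end{theorem}
\begin{proof}
Let $\by_h$ and $q_h$ be the minimizers, and note that $q_h\in Q_h^0$.
Lemma~\ref{lem:fortin} provides $\bx_h\in\X_h$ with
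$\norm{\bu-\bx_h}_\sigma+\eta(\bx_h;S_h)\lesssim\mathcal E_h$. By \eqref{eq:method} and
Lemma~\ref{lem:consistency}, for all $\bv\in\Vh$,
\[
 a_h(\bu_h-\bx_h,\bv)+(\bv,\nabla(p_h-q_h))=G(\bv)-s_h(\bx_h,\bv)
 \lesssim\mathcal E_h\norm{\bv}_{1,h}.
\]
Taking $\bv=\bu_h-\bx_h\in\X_h$, we get $\norm{\bu_h-\bx_h}_{1,h}\lesssim\mathcal E_h$
from Theorem~\ref{thm:gaffney}. Lemma~\ref{lem:infsup} then gives
$\norm{p_h-q_h}\lesssim\mathcal E_h$. We conclude by the triangle inequality and
$\sigma\lesssim1$.
\end{proof}

Now consider a family of meshes with uniform shape regularity and fixed $\Lambda$,
$\Lambda_1$ and $L$, such that
\begin{equation}\label{eq:C}
 \max_Kh_K\to0\qquad\text{and}\qquad\hT/\sigma\to0\ \text{ in measure}.
\end{equation}
In Remark~\ref{rem:graded} we have $\ell\ge\delta$, and $\rho\le C_L\delta$ on $S_h$.
Hence $\sigma\ge c_L(\rho+\delta)$, and \eqref{eq:C} holds as $h\to0$.

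\begin{corollary}[Convergence for all data]\label{cor:conv}
Assume \eqref{eq:C}. For every $\by\in\W$, there are $\bx_h\in\X_h$ with
\begin{equation}\label{eq:recovery}
 \norm{\by-\bx_h}_{\Hcurl}+\eta(\bx_h;S_h)\to0 .
\end{equation}
For every $\bff\in\bL^2(\Omega)$, we have $\bu_h\to\bu$ in $\Hcurl$ and $p_h\to p$ in
$L^2(\Omega)$.
\end{corollary}
\begin{proof}
By \eqref{eq:Pi}, $\hT\le\sigma$ and dominated convergence,
$\norm{\sigma^{-1}(\by-\Pi_h\by)}\lesssim\norm{(\hT/\sigma)\nabla\by}\to0$. Also,
$\norm{\Curl(\by-\Pi_h\by)}\to0$ by \eqref{eq:Pi} and the density of smooth fields in
$\bH^1(\Omega)$. Apply Lemma~\ref{lem:fortin} and Theorem~\ref{thm:quasi}.
\end{proof}

To obtain rates, we assume weighted regularity of the kind provided by the theory of
corner and edge singularities; see \cite{MR}. Convex edges may also be singular, so one
would here include all corners and edges in $\Sigma$.

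\begin{corollary}[Rates]\label{cor:rates}
Let the meshes and $S_h$ be as in Remark~\ref{rem:graded}, with $L\ge L_0$ fixed. Assume
that, for some $0<\beta\le1$,
\[
 \rho^{k-\beta}\nabla^{k+1}\bu\in L^2(\Omega),\qquad\rho^{k-\beta}\nabla^kp\in L^2(\Omega),
 \qquad0\le k\le r .
\]
Then $\norm{\bu-\bu_h}_{\Hcurl}+\norm{p-p_h}=O(h^{\min\{r,\beta/\mu\}})$. In particular,
the order is $\beta$ on quasi-uniform meshes, and it is $r$ if $\mu\le\beta/r$.
\end{corollary}
\begin{proof}
We bound $\mathcal E_h$ using $\by_h=\Pi_h\bu$ and a Cl\'ement-type interpolant $q_h$ with
$\norm{p-q_h}_K\lesssim h_K^k|p|_{H^k(\omega_K)}$ for $0\le k\le r$. Recall that
$\sigma\ge c_L(\rho+\delta)$. The equation $\bff=-\Delta\bu+\nabla p$ shows that
$\rho^{r-\beta}\nabla^{r-1}\bff\in L^2(\Omega)$.

If $\dist(\omega_K,\Sigma)<\delta$, then $\rho\lesssim\delta$ on $\omega_K$ and
$h_K\lesssim\delta$. By \eqref{eq:Pi}, the contribution of $K$ is bounded by a multiple of
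\[
 \norm{\nabla\bu}_{\omega_K}+\norm{p}_{\omega_K}+h_K\norm{\bff}_K
 \lesssim\delta^\beta\bigl(\norm{\rho^{-\beta}\nabla\bu}_{\omega_K}
 +\norm{\rho^{-\beta}p}_{\omega_K}+\norm{\bff}_K\bigr),
\]
and $\delta^\beta=h^{\beta/\mu}$. Otherwise, $\rho$ is comparable on $\omega_K$ to a
number $\rho_K\ge\delta$, and the contribution is bounded by a multiple of
\[
 h_K^r\bigl(|\bu|_{\bH^{r+1}(\omega_K)}+\rho_K^{-1}|\bu|_{\bH^r(\omega_K)}
 +|p|_{H^r(\omega_K)}+|\bff|_{\bH^{r-1}(K)}\bigr).
\]
This is at most a constant times $h_K^r\rho_K^{\beta-r}$ times the local weighted norms.
By \eqref{eq:graded},
$h_K^r\rho_K^{\beta-r}\lesssim h^r\rho_K^{\beta-r\mu}\lesssim h^{\min\{r,\beta/\mu\}}$.
Summing the squares over $K$ proves the claim.
\end{proof}

\begin{remark}[Local versus global stabilization]
Consider a smooth solution and quasi-uniform meshes. If $S_h=\overline\Omega$, then
$\sigma\simeq h$ and Theorem~\ref{thm:quasi} gives only $O(h^{r-1})$. This agrees with the
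failure at $r=1$ observed in \cite{BHTZ} for a global jump penalty. With $S_h$ as in
Remark~\ref{rem:graded}, we have $\norm{\sigma^{-1}}=O(|\log h|^{1/2})$, because $\Sigma$
has codimension at least two. The bound then improves to $O(h^r|\log h|^{1/2})$. The
penalty of \cite{BHTZ} has no elementwise divergence and no boundary term, and we make no
claim about that exact variant.
\end{remark}

\section{The Navier--Stokes equations}\label{sec:ns}

Let $\nu>0$, $\bu_0\in\Hzdivz$ and $\bff\in L^2(0,T;\bL^2(\Omega))$. A \emph{Leray--Hopf
solution} with slip boundary conditions is a field $\bu\in L^2(0,T;\W)$, weakly continuous
from $[0,T]$ to $\bL^2(\Omega)$, with $\bu(0)=\bu_0$ and the following two properties.
First, for all $\by\in\W$,
\begin{equation}\label{eq:ns}
 \frac{\mathrm d}{\mathrm dt}(\bu,\by)+((\bu\cdot\nabla)\bu,\by)+2\nu(\eps(\bu),\eps(\by))
 =(\bff,\by)
\end{equation}
in the sense of distributions. Second, for $s=0$ and almost every $s>0$, and for all
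$t\in[s,T]$,
\begin{equation}\label{eq:energy}
 \tfrac12\norm{\bu(t)}^2+2\nu\int_s^t\norm{\eps(\bu)}^2
 \le\tfrac12\norm{\bu(s)}^2+\int_s^t(\bff,\bu).
\end{equation}
The semi-discrete scheme seeks $\bu_h:[0,T]\to\X_h$ such that
\begin{equation}\label{eq:nsh}
 (\partial_t\bu_h,\bv)+(\boldsymbol\omega_h\times\bu_h,\bv)+\nu a_h(\bu_h,\bv)=(\bff,\bv)
 \qquad\forall\bv\in\X_h ,
\end{equation}
where $\bu_h(0)$ is the $\bL^2$ projection of $\bu_0$ onto $\X_h$. The vorticity
$\boldsymbol\omega_h$ is either $\Curl\bu_h$ or, for $d=3$, its $\bL^2$ projection onto
$\Vh$; projections of this type are used in helicity-preserving methods. The stabilization
enters only through the viscous term. It leaves the inviscid scheme, and hence all its
invariants, unchanged.

\begin{theorem}\label{thm:ns}
Assume \eqref{eq:C}. Problem \eqref{eq:nsh} has a unique solution on $[0,T]$. Every
sequence of these solutions with $h\to0$ has a subsequence that converges in
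$L^2(0,T;\bL^4(\Omega))$ to a Leray--Hopf solution.
\end{theorem}
\begin{proof}
Testing \eqref{eq:nsh} with $\bu_h$ gives
\begin{equation}\label{eq:energyh}
 \tfrac12\frac{\mathrm d}{\mathrm dt}\norm{\bu_h}^2+\nu a_h(\bu_h,\bu_h)=(\bff,\bu_h).
\end{equation}
The locally unique solution is therefore global. By Theorem~\ref{thm:gaffney}, $\bu_h$ is
bounded in $L^\infty(\bL^2)$ and $\norm{\bu_h}_{1,h}$ is bounded in $L^2(0,T)$. Since $\W$
is dense in $\Hzdivz$, \eqref{eq:recovery} shows that $\bu_h(0)\to\bu_0$ in $\bL^2$.

Fix $\by\in\W$ and take $\bx_h$ from \eqref{eq:recovery}. By Theorem~\ref{thm:gaffney},
$\norm{\bx_h}_{1,h}$ is bounded. Thus $\bx_h$ is bounded in $\bL^6$ by \eqref{eq:L6}, and
$\bx_h\to\by$ in $\bL^4$. Moreover,
\[
 |(\boldsymbol\omega_h\times\bu_h,\bx_h)|
 \le\norm{\Curl\bu_h}\,\norm{\bu_h}_{\bL^3}\norm{\bx_h}_{\bL^6}
 \lesssim\norm{\bu_h}_{1,h}^{3/2}\norm{\bu_h}^{1/2}\norm{\bx_h}_{1,h}.
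\]
It follows that $\frac{\mathrm d}{\mathrm dt}(\bu_h,\bx_h)$ is bounded in $L^{4/3}(0,T)$.
In addition, $(\bu_h,\by-\bx_h)\to0$ uniformly in time, and so does
$(\bu_h,\nabla\psi)=(\bu_h,\nabla(\psi-\J\psi))$ for $\psi\in H^1(\Omega)$. The space
$\W+\nabla H^1(\Omega)$ is dense in $\bL^2$. The Arzel\`a--Ascoli theorem and a diagonal
argument thus give a subsequence and a weakly continuous $\bu:[0,T]\to\Hzdivz$ such that
$(\bu_h,\mathbf e)\to(\bu,\mathbf e)$ uniformly in time for each $\mathbf e\in\bL^2$.

The fields $\A\bu_h$ are bounded in $L^2(\Hn)$, and $\bu_h-\A\bu_h\to0$ in $L^2(\bL^2)$.
Hence $\bu\in L^2(\W)$. By Rellich's theorem, for each $\kappa>0$ there are finitely many
$\mathbf e_j\in\bL^2$ with
$\norm{\bz}\le\kappa\norm{\bz}_{\bH^1}+\sum_j|(\bz,\mathbf e_j)|$ for all $\bz\in\bH^1$.
Applying this to $\A\bu_h-\bu$ shows that $\bu_h\to\bu$ in $L^2(\bL^2)$. By \eqref{eq:L6}
and interpolation, the convergence holds in $L^2(\bL^4)$.

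Both $\Curl\bu_h$ and $\boldsymbol\omega_h$ converge weakly to $\Curl\bu$ in $L^2(\bL^2)$.
Also, $\bu_h\times\bx_h\to\bu\times\by$ in $L^2(\bL^2)$, and $s_h(\bu_h,\bx_h)\to0$ in
$L^2(0,T)$. We may therefore pass to the limit in \eqref{eq:nsh} with $\bv=\bx_h$. The
result is \eqref{eq:ns}, because on $\W$ we have
$((\Curl\bu)\times\bu,\by)=((\bu\cdot\nabla)\bu,\by)$ and
$(\Curl\bu,\Curl\by)=2(\eps(\bu),\eps(\by))$. Along a further subsequence,
$\bu_h(s)\to\bu(s)$ in $\bL^2$ for almost every $s$. Integrating \eqref{eq:energyh} and
using weak lower semicontinuity gives \eqref{eq:energy}.
\end{proof}

\section{Curved domains and Babu\v{s}ka's paradox}\label{sec:curved}

Let now $\Omega$ be a bounded connected Lipschitz \emph{curved polyhedron}: near each
boundary point, a smooth diffeomorphism $\Psi$ maps $\Omega$ onto a piece of a polyhedral
cone. Smooth domains are included. We take for $\Sigma$ the union of all edges and
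corners. On $\Gamma\setminus\Sigma$, let $\alpha\coloneqq-2\nabla_\Gamma\bn$ be twice the
Weingarten map. By \cite[Thm.~2.3]{CD99}, the identity of Theorem~\ref{thm:known}(i) holds
with the additional term $\frac12(\alpha\bx,\by)_\Gamma$ on the right. Hence
\begin{align}
 2(\eps(\bx),\eps(\by))&=(\Curl\bx,\Curl\by)+(\alpha\bx,\by)_\Gamma
   &&\forall\bx,\by\in\W,\label{eq:korncurved}\\
 \norm{\by}_{\bH^1}&\lesssim\norm{\Curl\by}+\norm{\Div\by}+\norm{\by}
   &&\forall\by\in\Hn,\label{eq:gaffcurved}
\end{align}
where the second line uses the multiplicative trace inequality. Lemma~\ref{lem:away}
remains true by the $\mathcal C^{1,1}$ case of Theorem~\ref{thm:known}(ii). We assume that
no nonzero rigid motion is tangent to $\Gamma$. By Korn's inequality, \eqref{eq:stokes}
then has a unique weak velocity $\bu\in\W$.

Let $\Omega_h$ be polyhedra with boundaries $\Gamma_h$, carrying shape-regular meshes of
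straight simplices with $h_K\le h\le\Lambda h_K$. We assume that there are homeomorphisms
$\Phi_h:\overline\Omega_h\to\overline\Omega$, of class $\mathcal C^2$ on each element,
that map the interior of each boundary facet into $\Gamma\setminus\Sigma$ and satisfy
\begin{equation}\label{eq:Phi}
 |\Phi_h-\mathrm{id}|+|D\Phi_h-I|\le Ch,\qquad|D^2\Phi_h|\le C\quad\text{elementwise}.
\end{equation}
This is the usual setting for meshes that interpolate the boundary and resolve its edges;
see \cite{Bernardi}. The maps $\Phi_h$ serve only for the analysis, and constants may now
depend on $C$ in \eqref{eq:Phi}.

The spaces $\Vh$, $Q_h$, $\X_h$ and all discrete norms are defined on $\Omega_h$. We take
$\ell\equiv h$, and let $S_h$ consist of the elements with $\dist(\Phi_h(K),\Sigma)<Lh$.
The method is \eqref{eq:method} on $\Omega_h$, with a load $\bff_h$ and with
\begin{equation}\label{eq:ahcurved}
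 a_h(\bw,\bv)\coloneqq(\Curl\bw,\Curl\bv)_{\Omega_h}
 +(\alpha_h\bw_{\mathrm{tan}},\bv_{\mathrm{tan}})_{\Gamma_h}+s_h(\bw,\bv).
\end{equation}
If $\Gamma$ is smooth, then $s_h=0$ and this is the scheme of \cite{BHTZ} on a
straight-sided mesh. We assume that $\bff_h\circ\Phi_h^{-1}\to\bff$ in $\bL^2(\Omega)$, and
that the symmetric matrix fields $\alpha_h$ are uniformly bounded and satisfy
\begin{equation}\label{eq:alpha}
 \alpha_h\circ\Phi_h^{-1}\overset{*}{\rightharpoonup}\alpha\quad\text{in }L^\infty(\Gamma).
\end{equation}

\begin{remark}[Curvature from the boundary mesh]
Weak convergence in \eqref{eq:alpha} admits the dihedral-angle curvature; compare
\cite{CSM,NSS}. For a boundary facet $F$, set
\[
 \alpha_h|_F\coloneqq-\frac1{|F|}\sum_e|e|\operatorname{sym}
 \bigl[(\bn_{F'}-\bn_F)\otimes\boldsymbol\xi_{F,e}\bigr].
\]
The sum runs over the sides $e$ of $F$ that are not mapped into $\Sigma$, $F'$ is the
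neighbor across $e$, and $\boldsymbol\xi_{F,e}$ is the outward conormal ($|e|=1$ if
$d=2$). By \eqref{eq:Phi}, $|\bn\circ\Phi_h-\bn_F|\lesssim h$ on $F$, so $\alpha_h$ is
bounded. Let $\phi$ be smooth and compactly supported in $\Gamma\setminus\Sigma$. Apply the
surface divergence theorem to $\phi(\bn-\bn_F)$ on each $\Phi_h(F)$ and sum over $F$. The
boundary integrals containing $\bn$ cancel, and we get
\[
 \int_\Gamma\phi\,\nabla_\Gamma\bn=\frac12\sum_F\sum_e\int_{\Phi_h(e)}
 \phi\,(\bn_{F'}-\bn_F)\otimes\widehat{\boldsymbol\xi}+O(h),
\]
where $\widehat{\boldsymbol\xi}$ is the conormal of $\Phi_h(F)$. The symmetric part of the
right-hand side equals $-\frac12\int_\Gamma\phi\,\alpha_h\circ\Phi_h^{-1}+O(h)$. This
proves \eqref{eq:alpha}.
\end{remark}

Lemma~\ref{lem:tools}(b),(c), estimate \eqref{eq:Pi} and Lemmas~\ref{lem:weight}
and~\ref{lem:fortin} do not use the shape of the domain, so they hold uniformly on
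$\Omega_h$. Theorem~\ref{thm:gaffney} extends as follows.

\begin{lemma}\label{lem:curved}
There is $L_0$, independent of $h$, such that for $L\ge L_0$, small $h$ and
$\bv\in\X_h$,
\begin{equation}\label{eq:gaffh}
 \norm{\bv}_{1,h}\lesssim\norm{\Curl\bv}_{\Omega_h}+\eta(\bv;S_h)+\norm{\bv}_{\Omega_h}.
\end{equation}
Moreover, if $h\to0$ and $\bv_h\in\X_h$ is bounded in $\norm{\cdot}_{1,h}$, then there are
a subsequence and $\bv\in\W$ such that $\bv_h\circ\Phi_h^{-1}\to\bv$ in $\bL^2(\Omega)$ and
in $\bL^2(\Gamma)$, and $(\Curl\bv_h)\circ\Phi_h^{-1}\rightharpoonup\Curl\bv$ in
$L^2(\Omega)$.
\end{lemma}
\begin{proof}
Write $\widehat U\coloneqq\Phi_h(U)$ for sets, and let
$\widehat\bv\coloneqq(D\Phi_h^{-T}\bv)\circ\Phi_h^{-1}\in\Hcurl$ be the covariant transform
of $\bv$. By \eqref{eq:Phi} and an inverse inequality,
\begin{equation}\label{eq:transfer}
 h^{-1}\norm{\widehat\bv\circ\Phi_h-\bv}_K
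 +\norm{(\nabla\widehat\bv)\circ\Phi_h-\nabla\bv}_K\lesssim\norm{\bv}_K .
\end{equation}
We claim that there is $\bz\in\Hn$ such that, for all $\psi\in H^1(\Omega)$ and
$\bw\in\Hzdiv$,
\begin{align}
 h^{-1}\norm{\widehat\bv-\bz}_{\widehat K}+\norm{\nabla(\widehat\bv-\bz)}_{\widehat K}
  &\lesssim\eta(\bv;\omega_K)+\norm{\bv}_{\omega_K},\label{eq:a}\\
 |(\widehat\bv,\nabla\psi)|
  &\lesssim\eta(\bv)D(\psi\circ\Phi_h)+h\norm{\bv}_{\Omega_h}\norm{\nabla\psi},\label{eq:b}\\
 \eta(\bv;K)&\lesssim h^{-1}\norm{\widehat\bv-\bw}_{\widehat{\omega}_K}
  +\norm{\Div\bw}_{\widehat{\omega}_K}+\norm{\bv}_{\omega_K}.\label{eq:c}
\end{align}
Estimate \eqref{eq:b} follows from Lemma~\ref{lem:tools}(b) by a change of variables. For
\eqref{eq:c}, apply Lemma~\ref{lem:tools}(c) to the contravariant pull-back
$\check\bw\coloneqq\det(D\Phi_h)D\Phi_h^{-1}(\bw\circ\Phi_h)$. It has zero normal trace on
$\Gamma_h$ and satisfies $|\bv-\check\bw|\lesssim h|\bv|+|\widehat\bv-\bw|\circ\Phi_h$.

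For \eqref{eq:a}, let $\lambda_a$ be the Lagrange basis and $\bv_a$ the nodal values of
$\A_0\bv$. At an interior node, set $\mathbf t_a\coloneqq\bv_a$. At a boundary node,
choose a chart $\Psi$ around $\Phi_h(a)$ from a fixed finite atlas. Let $P_a$ be the
orthogonal projection onto the vectors tangent to all the flat pieces $\Psi(\Phi_h(F))$,
where $F\ni a$ is a boundary facet, and set
\[
 \mathbf t_a(x)\coloneqq D\Psi(x)^{-1}P_a\,D\Psi(\Phi_h(a))\,\bv_a .
\]
This field is tangent to each such $\Phi_h(F)$, so
$\bz\coloneqq\sum_a(\lambda_a\circ\Phi_h^{-1})\,\mathbf t_a\in\Hn$. Only finitely many
projections $P_a$ occur, and $|\bn\circ\Phi_h-\bn_F|\lesssim h$. On the support of
$\lambda_a\circ\Phi_h^{-1}$ we therefore have
\[
 |\mathbf t_a-\bv_a|\lesssim\max_{F\ni a}|\bv_a\cdot\bn_F|+h|\bv_a|,\qquad
 |\nabla\mathbf t_a|\lesssim|\bv_a| .
\]
Together with \eqref{eq:avg} and \eqref{eq:transfer}, this gives \eqref{eq:a}.

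We now repeat Steps 1--4 of Theorem~\ref{thm:gaffney} on $\Omega$, with $\widehat\bv$ in
place of $\bv$ and with \eqref{eq:a}--\eqref{eq:c} in place of Lemma~\ref{lem:tools}. Put
$\overline\eta\coloneqq\eta+\norm{\bv}_{\Omega_h}$ and
$\overline N\coloneqq N+\norm{\bv}_{\Omega_h}$.

Step~1 gives $E\lesssim\overline\eta$, and \eqref{eq:w} holds with $\overline\eta$. In
Step~2, \eqref{eq:chi} persists because the curved elements have diameter at most $2h$,
and \eqref{eq:core} holds with $\overline N$ by \eqref{eq:transfer}. An inverse inequality
gives $\norm{\by}\lesssim\norm{\bv}_{\Omega_h}+h\overline\eta\lesssim\norm{\bv}_{\Omega_h}$.
Thus \eqref{eq:gaffcurved} yields
$\norm{\by}_{\bH^1}\lesssim\overline N+L^{-1/2}\overline\eta$.

In Step~3, we pull \eqref{eq:split} back to $K$. Its first term becomes
$m_K(\bv-D\Phi_h^T(\by\circ\Phi_h))$, and
$\norm{\nabla(D\Phi_h^T(\by\circ\Phi_h))}_K\lesssim\norm{\by}_{\bH^1(\widehat K)}$. Hence
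$D(\psi\circ\Phi_h)\lesssim\overline N+L^{-1/2}\overline\eta$. The last term of
\eqref{eq:b} contributes at most $C\norm{\bv}_{\Omega_h}E\lesssim\overline N\overline\eta$.
Step~4 then gives
$\overline\eta^2\lesssim\overline N^2+\overline\eta\overline N+L^{-1/2}\overline\eta^2$, so
$\overline\eta\lesssim\overline N$ for large $L$. Applying \eqref{eq:gaffcurved} to $\bz$
proves \eqref{eq:gaffh}.

Finally, let $\bv_h$ be bounded in $\norm{\cdot}_{1,h}$. The associated fields $\bz_h$ are
bounded in $\Hn$. By \eqref{eq:transfer}, \eqref{eq:a} and the local trace inequality,
$\bv_h\circ\Phi_h^{-1}-\bz_h$ is $O(h)$ in $\bL^2(\Omega)$ and $O(h^{1/2})$ in
$\bL^2(\Gamma)$. Rellich's theorem and the compactness of the trace give the strong limits,
with $\bv\in\Hn$. Estimate \eqref{eq:b} shows that $\Div\bv=0$. The fields
$\Curl\widehat\bv_h$ are bounded, hence converge weakly to $\Curl\bv$, and they differ from
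$(\Curl\bv_h)\circ\Phi_h^{-1}$ by $O(h)$ in $L^2(\Omega)$.
\end{proof}

\begin{theorem}\label{thm:babuska}
Fix $L\ge L_0$. For small $h$, the method with the form \eqref{eq:ahcurved} has a unique
solution. For every $\bff\in\bL^2(\Omega)$,
\[
 \norm{\bu-\bu_h\circ\Phi_h^{-1}}+\norm{\Curl\bu-(\Curl\bu_h)\circ\Phi_h^{-1}}\to0
 \qquad\text{as }h\to0 .
\]
\end{theorem}
\begin{proof}
If $\bw_h$ and $\bv_h$ converge as in Lemma~\ref{lem:curved}, then the products of their
traces converge in $L^1(\Gamma)$. By \eqref{eq:Phi} and \eqref{eq:alpha},
\begin{equation}\label{eq:bdry}
 (\alpha_h\bw_{h,\mathrm{tan}},\bv_{h,\mathrm{tan}})_{\Gamma_h}\to(\alpha\bw,\bv)_\Gamma .
\end{equation}

We first show that $a_h(\bv,\bv)\ge c\norm{\bv}_{1,h}^2$ on $\X_h$ for small $h$. If not,
there are $h\to0$ and $\bv_h\in\X_h$ with $\norm{\bv_h}_{1,h}=1$ and
$\limsup a_h(\bv_h,\bv_h)\le0$. By \eqref{eq:korncurved} and \eqref{eq:bdry}, a limit
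$\bv\in\W$ satisfies $2\norm{\eps(\bv)}^2\le0$, so $\bv=0$. Then
$\norm{\bv_h}_{\Omega_h}$ and the boundary term tend to zero, and hence so do
$\norm{\Curl\bv_h}_{\Omega_h}$ and $\eta(\bv_h;S_h)$. This contradicts \eqref{eq:gaffh}.
Consequently, $\bu_h$ exists, is unique, and is bounded in $\norm{\cdot}_{1,h}$.

Next, fix $\by\in\W$. Its contravariant pull-back $\check\by$ is divergence-free with zero
normal trace on $\Gamma_h$. Set $\by_h\coloneqq\Pi_h(\by\circ\Phi_h)$, and define $\sigma$
on $\Omega_h$ by \eqref{eq:sigma}. Since $h/\sigma\le1$, and
$(h/\sigma)\circ\Phi_h^{-1}\to0$ pointwise in $\Omega$, we have
\[
 \norm{\sigma^{-1}(\check\by-\by_h)}_{\Omega_h}
 \lesssim\norm{(h/\sigma)\,(|\by|+|\nabla\by|)\circ\Phi_h}_{\Omega_h}\to0 .
\]
For any smooth field $\mathbf g$, \eqref{eq:J} and \eqref{eq:Phi} show that
$\norm{\nabla(\mathbf g\circ\Phi_h-\J(\mathbf g\circ\Phi_h))}_{\Omega_h}=O(h)$. By density
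in $\bH^1(\Omega)$, it follows that $(\Curl\by_h)\circ\Phi_h^{-1}\to\Curl\by$ in
$L^2(\Omega)$. Lemma~\ref{lem:fortin} now provides $\bx_h\in\X_h$ with
\[
 \bx_h\circ\Phi_h^{-1}\to\by,\qquad(\Curl\bx_h)\circ\Phi_h^{-1}\to\Curl\by
 \quad\text{in }L^2(\Omega),\qquad\eta(\bx_h;S_h)\to0 .
\]
By Lemma~\ref{lem:curved}, $\bx_h$ is bounded in $\norm{\cdot}_{1,h}$ and its traces
converge as well.

Let $\widetilde\bu\in\W$ be a subsequential limit of $\bu_h$. Passing to the limit in
$a_h(\bu_h,\bx_h)=(\bff_h,\bx_h)_{\Omega_h}$ and using \eqref{eq:korncurved}, we obtain
$2(\eps(\widetilde\bu),\eps(\by))=(\bff,\by)$ for all $\by\in\W$. Hence
$\widetilde\bu=\bu$, and the whole family converges. Testing with $\bu_h$ gives
\[
 \limsup_{h\to0}\norm{\Curl\bu_h}_{\Omega_h}^2\le(\bff,\bu)-(\alpha\bu,\bu)_\Gamma
 =\norm{\Curl\bu}^2 ,
\]
so the curls converge strongly.
\end{proof}

\section{Conclusions}

The restriction of $\Hcurl$-based methods with slip boundary conditions to convex or smooth
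domains can be lifted by a local change of the viscous form. A penalty on a fixed number of
element layers around the re-entrant edges gives control of the broken $\bH^1$ norm on the
whole domain. For every polynomial degree, the resulting method converges to the Stokes
solution on every Lipschitz polyhedron, with optimal order on graded meshes under weighted
regularity. The same inequality yields convergence to Leray--Hopf solutions, and
convergence on straight-sided meshes of curved domains.

Some questions remain. The number of layers needed in practice has to be determined by
experiments, which we have not carried out. We have proved no rate for straight-sided
meshes of curved domains. We have also not treated mixed slip and no-slip conditions,
although Theorem~\ref{thm:gaffney} involves no tangential boundary condition and applies to
any form that dominates $a_h$.

\end{document}
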